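\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\qed}{\hfill {$\diamond$}\medskip}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\dom}{\rightarrow}
\newcommand{\smd}{semicomplete multipartite digraph}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{Longest cycles and longest generalized cycles in semicomplete multipartite digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\bf generalized cycle} of a \smd{} is a cyclic sequence of distinct vertices in which every step either follows an arc or stays inside a partite set. Bang-Jensen, Wang and Yeo asked for the complexity of finding a spanning generalized cycle with as many arcs as possible, a special case of the directed $\{0,1\}$-TSP. They solved this problem for extended semicomplete digraphs and gave an $n^{O(k)}$ algorithm for the case when at most $k$ steps stay inside partite sets. We give a randomized polynomial algorithm for all \smd{}s. The same algorithm finds a longest cycle in a \smd{}, which has also been an open problem, and it handles polynomially bounded weights in both problems. The proof shows that polynomially many cuts account for all obstructions to merging cycles, and that the cycle factors obstructed by these cuts can be cancelled from a determinant.\\

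\noindent{\bf Keywords:} Semicomplete multipartite digraph; Generalized cycle; Longest cycle; $\{0,1\}$-TSP; Randomized algorithm
\end{abstract}

\section{Introduction}

A digraph $D=(V,A)$ is {\bf semicomplete multipartite} if $V$ splits into {\bf partite sets} $V_1,\ldots,V_c$ such that two vertices are adjacent exactly when they lie in different partite sets. Cycles of length two are allowed, and $n=|V|$. A {\bf jump} is an ordered pair of distinct vertices from one partite set. A {\bf generalized cycle}, or {\bf G-cycle}, is a cyclic sequence of at least two distinct vertices in which each consecutive pair is an arc or a jump. Its {\bf length} is its number of arcs. G-paths are defined in the same way. We study the following two problems, where $M$ is a positive integer.

\begin{problem}\label{prob:G}
Given a \smd{} $D$ and integers $\lambda_1,\ldots,\lambda_c\in[0,M]$, find a spanning G-cycle of minimum cost, where arcs are free and a jump in $V_i$ costs $\lambda_i$.
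\end{problem}

\begin{problem}\label{prob:C}
Given a \smd{} $D$ and an integer weight $w(v)\in[0,M]$ for each vertex, find a cycle of maximum weight.
\end{problem}

With all $\lambda_i=1$, Problem \ref{prob:G} asks for a longest spanning G-cycle. This is the central problem of Bang-Jensen, Wang and Yeo \cite{BWY}, who solved the path version in polynomial time. For G-cycles they gave a polynomial algorithm for extended semicomplete digraphs and an $n^{O(k)}$ algorithm for finding a spanning G-cycle of length at least $n-k$. For strong digraphs they came within $2c'$ arcs of the optimum, where $c'$ is the number of partite sets of size at least two. The general case was left open.

With all weights equal to 1, Problem \ref{prob:C} is the longest cycle problem, whose complexity is also listed as open in \cite{BWY}. Polynomial algorithms are known for longest paths (Gutin \cite{G93}), for Hamiltonian cycles (Bang-Jensen, Gutin and Yeo \cite{BGY}) and for cycles through a given set of vertices (Yeo \cite{Y99}). Recently Guo et al.\ \cite{Guo} solved a different optimization version, in which arcs may be traversed backwards at unit cost and jumps are forbidden.

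Our main result solves both problems with the help of randomization.

\begin{theorem}\label{thm:main}
There is a randomized algorithm for Problems \ref{prob:G} and \ref{prob:C} whose running time is polynomial in $n$, $M$ and $\log(1/\varepsilon)$. It returns a feasible solution or reports that none exists. With probability at least $1-\varepsilon$ the solution is optimal or the report is correct.
\end{theorem}

We have not been able to make the algorithm deterministic. Random choices are used only to evaluate one explicit polynomial in Section \ref{sec:det}.

The starting point is the theory of merging cycles due to Bang-Jensen, Gutin and Huang \cite{BGH} and Yeo \cite{Y97}, which was carried over to G-cycles in \cite{BWY}. Detecting cycle factors by random evaluation of a determinant goes back to Edmonds \cite{E} and Lov\'asz \cite{L}, and sums of determinants were used for Hamiltonicity by Bj\"orklund \cite{B}. The new ingredients are a type of cut, which we call a barrier, and two facts about barriers: those which block a given collection of cycles are nested, and polynomially many of them suffice.\\

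The paper is organized as follows. Section \ref{sec:pre} contains notation and the results on merging cycles that we need. In Section \ref{sec:stable} we enlarge one cycle of a collection as far as possible and describe the structure that remains. In Section \ref{sec:bar} we define barriers and show that they are nested. Section \ref{sec:key} contains the exchange argument which limits their number. In Section \ref{sec:det} we find a cheapest collection of cycles that avoids a given set of barriers, and in Section \ref{sec:alg} we prove Theorem \ref{thm:main}. Section \ref{sec:tsp} gives consequences and open problems.

\section{Terminology and Preliminaries}\label{sec:pre}

We write $u\dom v$, and say that $u$ {\bf dominates} $v$, if $uv$ is an arc. We write $u\sim v$ if $u$ and $v$ lie in the same partite set. The successor and the predecessor of $v$ on its (G-)cycle are $v^+$ and $v^-$, and $C[u,v]$ is the part of $C$ from $u$ to $v$. Disjoint cycles can be {\bf merged} if some cycle has the union of their vertex sets as its vertex set. By the next theorem we can test this, and find such a cycle, in polynomial time.

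\begin{theorem}\cite{BGY}\label{thm:BGY}
There is a polynomial algorithm which finds a Hamiltonian cycle in a \smd{} or decides that there is none.
\end{theorem}

Let $C$ and $C'$ be disjoint cycles in a \smd{}. We say that $C$ {\bf precedes} $C'$ if there is a partite set $X$ such that $u^+,v^-\in X$ for every arc $uv$ from $C'$ to $C$. In that case no arc from $C'$ to $C$ has an end in $X$. In particular, every such arc $uv$ satisfies
\begin{equation}\label{eq:zig}
v^-\dom u\dom v\dom u^+.
\end{equation}

\begin{theorem}\cite{Y97}\label{thm:Yeo}
If two disjoint cycles of a \smd{} cannot be merged, then one of them precedes the other.
\end{theorem}

The three lemmas below are variants of results in \cite{Y97}; see also \cite[Section 7]{BWY}. We prove them in the form in which we use them.

\begin{lemma}\label{lem:order}
Let $C,C'$ be disjoint cycles of a \smd{} which cannot be merged. If some vertex of $C$ has no in-neighbour on $C'$, or some vertex of $C'$ has no out-neighbour on $C$, then $C$ precedes $C'$.
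\end{lemma}
\pf By reversing all arcs if necessary, we may assume that $s\in V(C)$ has no in-neighbour on $C'$. Suppose that $C'$ precedes $C$, with partite set $X$. The vertex $s$ dominates some $b\in V(C')$, so $s^+,b^-\in X$. Then $s\notin X$, so $s\dom b^-$ and hence $b^{--}\in X$. This is impossible, as $b^{--}\dom b^-$. Now apply Theorem \ref{thm:Yeo}.\qed

Let $C,C_1,\ldots,C_k$ be disjoint cycles. A {\bf $(u,v)$-link} is a path from a vertex $u$ on some $C_i$ to a vertex $v$ on $C$ whose inner vertices lie on none of the cycles. We call $u$ its {\bf start} and $v$ its {\bf end}. When a link occurs in the description of a cycle, its start and end are not repeated.

\begin{lemma}\label{lem:links}
Let $C,C_1,\ldots,C_k$ be disjoint cycles of a \smd{} such that $C$ precedes every $C_i$. In polynomial time we can find either
\begin{itemize}
\item[(a)] a partite set $X$ such that $u^+,v^-\in X$ for every $(u,v)$-link, or
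\item[(b)] a cycle which consists of all vertices of $C$, all vertices of one or two of the $C_i$, and possibly some vertices on none of the cycles.
\end{itemize}
\end{lemma}
\pf Let $\Lambda$ be a $(u,v)$-link with $u$ on $C'=C_i$, and suppose that $u^+\not\sim v^-$. If $v^-\dom u^+$, then $C[v,v^-]C'[u^+,u]\Lambda$ is a cycle as in (b). If $u^+\dom v^-$, then by (\ref{eq:zig}) so is $C[v,v^{--}]u^+v^-C'[u^{++},u]\Lambda$. We may therefore assume that $u^+\sim v^-$ for every $(u,v)$-link. Call the partite set of these two vertices the type of the link.

If (a) fails, take a $(u_1,v_1)$-link $\Lambda_1$ and a $(u_2,v_2)$-link $\Lambda_2$ of different types, starting on the same cycle if possible. Put $x_j=v_j^-$ and $z_j=u_j^+$. Links of different types are disjoint, since otherwise there would be a $(u_1,v_2)$-link.

Suppose that $u_1$ and $u_2$ lie on the same cycle $C'$. If there is an arc from $C'$ to $C$, we may take $\Lambda_1$ to be that arc. Whether or not there is one, $x_1$ has no in-neighbour on $C'$ and $z_1$ has no out-neighbour on $C$. Hence $x_1\dom z_2$ and $x_2\dom z_1$, and
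$$C[v_1,x_2]\,C'[z_1,u_2]\,\Lambda_2\,C[v_2,x_1]\,C'[z_2,u_1]\,\Lambda_1$$
is a cycle as in (b).

Otherwise $u_1$ is on $C'$, $u_2$ is on $C''\neq C'$, and all links starting on one cycle have the same type. Then $z_j$ has no out-neighbour on $C$, and $x_j$ has no in-neighbour on the cycle of $u_j$. By symmetry assume that $z_1\dom z_2$. We have $x_2\dom z_1$ and $x_1\dom z_1^+$. To obtain (b), insert $z_1C''[z_2,u_2]\Lambda_2$ between $x_2$ and $v_2$, and insert $C'[z_1^+,u_1]\Lambda_1$ between $x_1$ and $v_1$.\qed

\begin{lemma}\label{lem:first}
Given a non-empty collection of disjoint cycles in a \smd{}, we can in polynomial time merge one or more of them into a cycle which has a vertex with no in-neighbour on the remaining cycles.
\end{lemma}
\pf Delete the vertices that are on none of the cycles, and merge two or three cycles at a time for as long as possible.

We claim that there are now no three cycles such that $C_i$ precedes $C_{i+1}$ for $i=1,2,3$, with indices modulo 3. Suppose there are. We first choose $a_i\in V(C_i)$ and $b_i=a_i^+$ so that $a_i\not\sim b_{i+1}$ for all $i$. To do so, fix a partite set $Y$ which meets $C_1$ and take $a_i\in Y$ whenever $C_i$ meets $Y$. Then choose the remaining $a_i$, in the order $i=3,2$, outside the partite set of $b_{i+1}$.

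Consider the cyclic sequence $C_1[b_1,a_1]C_2[b_2,a_2]C_3[b_3,a_3]$, and call $(a_i,b_{i+1})$ a gap if it is not an arc. At a gap, (\ref{eq:zig}) gives $a_i^-\dom b_{i+1}\dom a_i\dom b_{i+1}^+$. If some $C_i$ is a 2-cycle lying between two gaps, then interchanging its two vertices closes both gaps. After this, interchange $a_i$ and $b_{i+1}$ at each remaining gap. The result is a cycle which merges $C_1,C_2,C_3$, and this contradiction proves the claim.

A tournament without 3-cycles is transitive, so by Theorem \ref{thm:Yeo} some cycle $C$ precedes all the others. Outcome (a) of Lemma \ref{lem:links} must hold. If some arc enters $C$, then every vertex of $X\cap V(C)$ has the required property, and otherwise every vertex of $C$ has it.\qed

\section{Stable systems of G-cycles}\label{sec:stable}

We treat the two problems together. A {\bf system} is a non-empty collection of disjoint G-cycles. In Problem \ref{prob:G} it must cover $V$, and we put $w=0$. In Problem \ref{prob:C} it must have no jumps, and we put $\lambda_i=0$. A vertex on none of its G-cycles is {\bf missed}. The {\bf cost} of a system is the cost of its jumps plus the weight of its missed vertices. A {\bf solution} is a system with exactly one G-cycle. In both problems we look for a solution of minimum cost. We also regard a system as the permutation $v\mapsto v^+$ of $V$, where $v^+=v$ for missed vertices.

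The following construction is taken from \cite[Theorem 8.2]{BWY}. For a system $F$ let $J$ be the set of first vertices of its jumps. Let $D_F$ be obtained from $D$ by adding arcs from each $j\in J$ to all other vertices of its partite set. Then $D_F$ is semicomplete multipartite, and its partite sets are the non-empty sets $V_i\setminus J$ and the singletons in $J$. The G-cycles of $F$ are cycles of $D_F$. Merging them in $D_F$ does not increase the cost, because every jump of the merged cycle starts in $J$. In Problem \ref{prob:C} we have $D_F=D$. Unless we say otherwise, arcs, paths and partite sets are those of $D$.

A system $F$ is {\bf rooted} if it has a distinguished G-cycle $C$, the {\bf root}, containing a vertex which has no in-neighbour in $D_F$ on the other G-cycles. We use the following notation for a rooted system.
\begin{itemize}
\item $W=V(C)$, and $Z$ is the set of vertices on the other G-cycles.
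\item A link is a path from $Z$ to $W$ whose inner vertices are missed.
\item $R$ consists of $Z$ and the missed vertices that can be reached from $Z$ through missed vertices, and $L=V\setminus R$.
\end{itemize}
Thus $W\subseteq L$, and every arc leaving $R$ is the last arc of a link.

An {\bf extension} of $F$ is a system of no larger cost obtained by replacing $C$, and possibly some other G-cycles, by one G-cycle. This G-cycle must contain all their vertices and have more vertices than $C$. It is the new root. An extension is again rooted, since the arcs of $D_F$ that start on the remaining G-cycles do not change.

A rooted system with $Z\neq\emptyset$ is {\bf stable} if it satisfies the following conditions.
\begin{itemize}
\item[(S1)] No jump of $F$ lies in a partite set which meets both $W$ and $Z$.
\item[(S2)] If there are links, then some partite set $X$ contains $u^+$ and $v^-$ for every $(u,v)$-link. If there are none, we put $X=\emptyset$.
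\item[(S3)] Every missed vertex of $R$ from which $W$ can be reached through missed vertices belongs to $X$.
\item[(S4)] There is no $(u,v)$-link and missed vertex $y$ with $v^-\dom y\dom u^+$.
\item[(S5)] If $v_1\neq v_2$ are ends of links and $y\in W$ is dominated by both $v_1^-$ and $v_2^-$, then $y^-\in X$.
\item[(S6)] If $u_1\neq u_2$ are starts of links and $y\in Z$ dominates both $u_1^+$ and $u_2^+$, then $y^+\in X$.
\end{itemize}
By (S1) and (S2), $F$ has no jump in $X$, and so no link starts or ends in $X$. Consequently
\begin{equation}\label{eq:dom}
\begin{array}{l}
\text{every vertex of $X\cap L$ dominates every vertex of $R\setminus X$, and}\\
\text{every vertex of $L\setminus X$ dominates every vertex of $X\cap Z$.}
\end{array}
\end{equation}

\begin{lemma}\label{lem:stable}
If a rooted system $F$ with $Z\neq\emptyset$ is not stable, then we can find an extension of $F$ in polynomial time.
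\end{lemma}
\pf The conditions can be checked in polynomial time. We go through them in order and find an extension when one of them fails.

We may assume that $C$ cannot be merged in $D_F$ with another G-cycle, so by Lemma \ref{lem:order} it precedes all of them in $D_F$. Apply Lemma \ref{lem:links} in $D_F$. Outcome (b) is an extension, so assume that outcome (a) holds with a partite set $X^*$ of $D_F$. This gives (S2). If $D_F$ has a link, then $|X^*|\geq 2$, so $X^*$ is disjoint from $J$.

{\bf (S1).} This is essentially \cite[Lemma 7.9]{BWY}. Suppose that $jj^+$ is a jump with $j\in Z$ and that $j\sim v$ for some $v\in W$. Then $jv$ is an arc of $D_F$, so $j^+,v^-\in X^*$. Hence $v^-\sim v$ and $v^-\in J$, a contradiction.

Now suppose that $jj^+$ is a jump of $C$ and that $j\sim y$ for some $y$ on another G-cycle $C'$. By the previous case $y^+\not\sim j$. If $j\dom y^+$, we use $C[j^+,j]C'[y^+,y]j^+$. Otherwise $y^+\dom j$, so $j^-,y^{++}\in X^*$. Then $j^-\notin J$ and $j\not\sim j^-\sim y^{++}$. Thus the arcs $j^-y^+$ and $jy^{++}$ given by (\ref{eq:zig}) belong to $D$, and we use $C[j^+,j^-]y^+jC'[y^{++},y]j^+$. In both cases $jj^+$ is removed and the only new jump is $yj^+$, so we have an extension.

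{\bf (S3).} Let $y\in R\setminus X$ be missed, and let $P$ be a path from $y$ to $v\in W$ through missed vertices. Then $v$ is the end of a link, so $v^-\in X$, and $v^-\dom y$ by (\ref{eq:dom}). Inserting $P$ after $v^-$ gives an extension.

{\bf (S4).} Let $\Lambda$ be the link, with $u$ on $C'$. As $y\notin X$, (S3) shows that $y$ is not on $\Lambda$. Hence $C[v,v^-]yC'[u^+,u]\Lambda$ gives an extension.

{\bf (S5).} Put $x_i=v_i^-$ and suppose that $y^-\notin X$. Number the two ends so that the arc $x_2v_2$ lies on $C[v_1,y^-]$. Let $\Lambda$ be a $(u,v_1)$-link with $u$ on $C'$. By (\ref{eq:dom}), $y^-\dom u^+$. Replace $C$ and $C'$ by
$$C^\circ=C[y,x_1]y\quad\text{and}\quad C^\bullet=C[v_1,y^-]C'[u^+,u]\Lambda.$$
The resulting system $F^*$ has no new jumps and no larger cost. In $D_{F^*}$ the vertex $u^+$ of $C^\bullet$ has no out-neighbour on $C^\circ$. However, $C^\circ$ does not precede $C^\bullet$: for the arc $x_2y$, the successor of $x_2$ is $v_2\notin X$, while the predecessor of $y$ is $x_1\in X$. By Lemma \ref{lem:order} the two cycles can be merged in $D_{F^*}$, and this gives an extension of $F$.

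{\bf (S6).} Put $z_i=u_i^+$ and suppose that $y^+\notin X$. Let $\Lambda_i$ be a $(u_i,v_i)$-link. By (\ref{eq:dom}), $v_i^-\dom y^+$. If some $u_i$ lies on $C'$ and $y$ lies on $C''\neq C'$, then $C[v_i,v_i^-]C''[y^+,y]C'[z_i,u_i]\Lambda_i$ gives an extension.

Otherwise $u_1,u_2,y$ lie on one G-cycle $C'$, and we number the starts so that $u_2z_2$ lies on $C'[y^+,u_1]$. Form $F^*$ by replacing $C$ and $C'$ by
$$C^\circ=C'[z_1,y]z_1\quad\text{and}\quad C^\bullet=C[v_1,v_1^-]C'[y^+,u_1]\Lambda_1.$$
In $D_{F^*}$ the vertex $v_1^-$ has no in-neighbour on $C^\circ$. The arc $yz_2$ shows that $C^\bullet$ does not precede $C^\circ$, because $z_1\in X$ and $u_2\notin X$. Again Lemma \ref{lem:order} gives an extension.\qed

\section{Barriers}\label{sec:bar}

The {\bf barrier} of a stable system is the pair $(R,X)$. We write $\beta=(R_\beta,X_\beta)$ and $L_\beta=V\setminus R_\beta$, and omit the index when there is no risk of confusion. Every barrier has the following properties.
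\begin{itemize}
\item[(B1)] $X=\emptyset$ if and only if no arc leaves $R$. If $X\neq\emptyset$, then $X$ meets both $L$ and $R$, and no arc leaving $R$ ends in $X$.
\item[(B2)] Let $y$ lie in a partite set which meets both $L$ and $R$. If $y\in R$, then $y$ has an in-neighbour in $R$. If $y$ is the head of an arc leaving $R$, then $y$ has an out-neighbour in $L$.
\end{itemize}
Property (B1) follows from (S1) and (S2). In Problem \ref{prob:C}, (B2) is clear from the definition of $R$. In Problem \ref{prob:G} we have $L=W$ and $R=Z$, and (B2) follows from (S1).

Let $B_\beta$ be the set of vertices of $R$ which dominate either a vertex of $L$, or a vertex of $X\cap R$ that dominates a vertex of $L$. A pair $(u,v)$ with $u\in R$, where possibly $u=v$, is {\bf permitted} by $\beta$ if
\begin{itemize}
\item $v\in R$,
\item $v\in X$ in case $u\in B_\beta$, and
\item $(u,v)$ is not a jump in a partite set which meets $L$.
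\end{itemize}
The barrier $\beta$ {\bf blocks} a system $F$ if $(u,u^+)$ is permitted for every $u\in R$, and $F$ covers a vertex of $L$ and a vertex of $R$. In that case $F$ maps $R$ onto itself and so has at least two G-cycles. Hence {\em no barrier blocks a solution}.

On the other hand, every stable system is blocked by its own barrier. Only the second condition needs comment. A vertex of $X\cap R$ with an out-neighbour in $L$ is missed, since no link starts in $X$. So a vertex $u\in B_\beta\cap Z$ is the start of a link, and $u^+\in X$. A missed vertex $u\in B_\beta$ satisfies $u^+=u\in X$ by (S3).

For barriers $\alpha,\beta$ we write $\alpha<\beta$ if $L_\alpha$ is a proper subset of $L_\beta$ and every pair permitted by $\beta$ is also permitted by $\alpha$.

\begin{lemma}\label{lem:chain}
If two distinct barriers $\alpha$ and $\beta$ block the same system, then $\alpha<\beta$ or $\beta<\alpha$.
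\end{lemma}
\pf Successors refer to the blocked system. If some vertex $u$ lies in both $B_\alpha$ and $B_\beta$, then $u^+\in X_\alpha\cap X_\beta$. Thus
\begin{equation}\label{eq:sameX}
B_\alpha\cap B_\beta\neq\emptyset\quad\text{implies}\quad X_\alpha=X_\beta.
\end{equation}
Together with (B1) this shows that $R_\alpha\neq R_\beta$.

Suppose that $P=R_\alpha\setminus R_\beta$ and $Q=R_\beta\setminus R_\alpha$ are both non-empty. Both sets are closed under taking successors. Put $P_0=P\setminus B_\alpha$ and $Q_0=Q\setminus B_\beta$.

We first show that if $Q$ meets $B_\beta$, then it contains a vertex $u\in B_\beta\setminus X_\beta$, and that $u^+\in X_\beta\cap Q_0$. Let $q\in Q\cap B_\beta$. If $q\notin X_\beta$, take $u=q$. Otherwise $q$ has an out-neighbour in $L_\beta$, and by (B2) it has an in-neighbour $u\in R_\beta$. Then $u\in B_\beta\setminus X_\beta$. If $u\in R_\alpha$, the arc $uq$ leaves $R_\alpha$, so $X_\alpha=X_\beta$ by (\ref{eq:sameX}), and this arc contradicts (B1) for $\alpha$. Hence $u\in Q$. Now $u^+\in X_\beta\cap Q$. The vertex $u^+$ is not missed, and a jump from it is not permitted, so $u^{++}\notin X_\beta$. Therefore $u^+\in Q_0$.

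It follows that $Q_0\neq\emptyset$, and by symmetry $P_0\neq\emptyset$. There is no arc from $Q_0$ to $P$ or from $P_0$ to $Q$, so $P_0\cup Q_0$ lies in one partite set $Y$. If $Q$ meets $B_\beta$, then $Y=X_\beta$, and the vertex $u$ above is adjacent to every $p\in P_0$. But $u\dom p$ contradicts (B1) for $\beta$, and $p\dom u$ contradicts $p\notin B_\alpha$. So $Q=Q_0\subseteq Y$.

The set $Y$ meets both sides of both barriers. Take $q\in Q$. By (B2) for $\beta$ it has an in-neighbour in $R_\beta\setminus Q\subseteq R_\alpha$. By (B2) for $\alpha$ it then has an out-neighbour in $L_\alpha\setminus Q\subseteq L_\beta$. This contradicts $q\notin B_\beta$.

We may thus assume that $L_\alpha$ is a proper subset of $L_\beta$. To prove $\alpha<\beta$ it suffices to show that if $u\in R_\beta\cap B_\alpha$, then $u\in B_\beta$ and $X_\alpha=X_\beta$. If $u$ has an out-neighbour in $L_\beta$, this follows from (\ref{eq:sameX}). Otherwise $u$ dominates some $z\in X_\alpha\cap R_\beta$ which has an out-neighbour in $L_\alpha$. Then $z\in B_\alpha\cap B_\beta$, so $X_\alpha=X_\beta$, and hence $u\in B_\beta$.\qed

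\section{Stable systems with the same key}\label{sec:key}

In this section we sort the stable systems into polynomially many classes and show that one barrier from each class is enough.

Let $F$ be stable. If $F$ has links, choose by some fixed rule a $(u_1,v_1)$-link, an end $v_2\neq v_1$ of a link if there is one, and a start $u_2\neq u_1$ of a link if there is one. Put $x_i=v_i^-$ and $z_i=u_i^+$. The {\bf key} of $F$ is the list
$$(\,|L\setminus X|,\ v_1,x_1,\ v_2,x_2,\ u_1,z_1,\ u_2,z_2\,),$$
in which undefined entries are left blank. There are $O(n^9)$ keys, and the key determines $X$. The {\bf value} of $F$ is
$$\mu(F)=\lambda(C)+w(L\setminus X)-w(W),$$
where $\lambda(C)$ is the cost of the jumps of the root. It is an integer in $[-nM,nM]$.

\begin{lemma}\label{lem:exchange}
Let $F$ and $F'$ be stable systems with the same key but different barriers, and suppose that $\mu(F')\leq\mu(F)$. In polynomial time we can find a rooted system of cost at most that of $F$ with the following properties. Its root contains a vertex of $W$ and all vertices of one or more of the G-cycles of $F$ in $Z$. Its other G-cycles are the remaining G-cycles of $F$ in $Z$.
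\end{lemma}
\pf Primes refer to $F'$. Put $h=|L\setminus X|=|L'\setminus X|$ and
$$P=(L\cap R')\setminus X,\qquad Q=(L'\cap R)\setminus X.$$
Then $|P|=|Q|$. By (B1) and (B2), a vertex of $X$ lies in $R$ exactly when it has an in-neighbour in $R\setminus X$, and likewise for $R'$. As the barriers differ, $P$ and $Q$ are non-empty.

Suppose that $X=\emptyset$. No arc leaves $R$ or $R'$, so $P\cup Q$ lies in one partite set. By (B2) a vertex of $Q$ has an in-neighbour in $R\setminus Q\subseteq R'$. This gives an arc leaving $R'$, a contradiction. So $X\neq\emptyset$, and the vertices $v_1,x_1\in W\cap W'$ and $u_1,z_1\in Z\cap Z'$ are defined.

A vertex of $X\cap L$ or $X\cap L'$ has in-degree at most $h$, by (B1). A vertex of $X\cap Z$ or $X\cap Z'$ has in-degree more than $h$, by (\ref{eq:dom}) and (B2). Hence
\begin{equation}\label{eq:deg}
X\cap Z\subseteq R'\quad\text{and}\quad X\cap Z'\subseteq R.
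\end{equation}
Applying (\ref{eq:dom}) to both systems, we see that $x_i\dom y\dom z_j$ for all $y\in P\cup Q$ and all $x_i,z_j$ in the key. By (S4), neither system misses a vertex of $P\cup Q$. With (\ref{eq:deg}) this gives
\begin{equation}\label{eq:PQ}
P=W\cap Z'\quad\text{and}\quad Q=W'\cap Z.
\end{equation}

We claim that $v_2$ and $u_2$ are defined. The vertices $u_1,v_1$ are not in $P\cup Q$. An arc between $P$ and $Q$ is a link of $F$ or of $F'$, so if there is such an arc, the claim holds. Otherwise $P\cup Q$ lies in one partite set, and by (S1) neither system has a jump there. The predecessor in $F$ of a vertex $q\in Q$ then lies in $Z\setminus Q$, which is contained in $R'$ by (\ref{eq:deg}). So $q$ is the end of a link of $F'$, and $v_2$ is defined. Next take a part of $C'$ from $Q$ to $W$ with no inner vertex in $Q\cup W$. By (\ref{eq:PQ}) its inner vertices are missed by $F$. It contains no jump, since in Problem \ref{prob:G} it is a single step from $Q$. So it is a link of $F$ starting in $Q$, and $u_2$ is defined.

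By (S5) for $F'$, every vertex of $Q$ has its predecessor on $C'$ in $X$. By (S6) for $F$, every vertex of $Q$ has its successor in $F$ in $X$. Delete from $C'$ the arcs entering $Q$. Take the G-cycles of $F$ which meet $Q$ and delete from them the arcs leaving $Q$. By (\ref{eq:PQ}) the pieces join up at the vertices of $Q$ to form $|Q|$ disjoint G-paths from $X\cap Z$ to $X\cap W'$, and these avoid $P$.

By (\ref{eq:dom}), each vertex of $P$ is dominated by all of $X\cap W'$ and dominates all of $X\cap Z$. Since $|P|=|Q|$, we can join the G-paths into a single G-cycle $C^*$ by placing one vertex of $P$ after each of them.

Let $F^*$ consist of $C^*$ and the G-cycles of $F$ in $Z$ which avoid $Q$. It covers $Z\cup W'\cup P$, which in Problem \ref{prob:G} equals $V$ by (\ref{eq:PQ}). Its jumps are those of $C'$ and those of $F$ in $Z$. So its cost minus the cost of $F$ is
$$\lambda(C')-\lambda(C)+w(W)-\bigl(w(W')-w(Q)+w(P)\bigr)=\mu(F')-\mu(F)\leq 0.$$
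Finally, $C^*$ contains $x_1$, which by (B1) and (S1) has no in-neighbour on $Z$ in $D_F$. Hence $F^*$ is rooted with root $C^*$.\qed

\section{Finding a cheapest unblocked system}\label{sec:det}

We use the following standard fact.

\begin{theorem}\cite{S,Z}\label{thm:SZ}
A non-zero integer polynomial of total degree at most $d$ vanishes with probability at most $d/N$ when its variables are chosen independently and uniformly from $\{1,\ldots,N\}$.
\end{theorem}

\begin{lemma}\label{lem:det}
Given a set $\mathcal B$ of barriers and an integer $N$, there is a randomized algorithm, polynomial in $n$, $M$, $|\mathcal B|$ and $\log N$, which returns either nothing or a system blocked by no member of $\mathcal B$. If such systems exist, then with probability at least $1-n/N$ it returns one of minimum cost.
\end{lemma}
\pf Call a pair $(u,v)$ admissible if it is an arc, or a jump in Problem \ref{prob:G}, or satisfies $u=v$ in Problem \ref{prob:C}. Its cost $\gamma(u,v)$ is $0$, the cost of the jump, or $w(u)$, respectively. All permutations in this proof use admissible pairs only. The systems are then the permutations of $V$ other than the identity.

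Let $T$ be the $V\times V$ matrix whose entry is $\xi_{uv}t^{\gamma(u,v)}$ for an admissible pair and $0$ otherwise. Here $t$ and the $\xi_{uv}$ are variables. The {\bf term} of a permutation $\pi$ of a set $S\subseteq V$ is ${\rm sgn}(\pi)\prod_{u\in S}T_{u,\pi(u)}$. The term of a disjoint union of permutations is the product of their terms.

For $\beta\in\mathcal B$, obtain $T_\beta$ from $T$ by setting to zero the entries $(u,v)$ with $u\in R_\beta$ that are not permitted by $\beta$. With square brackets denoting principal submatrices, put
$$\Delta(S)=\det T[S]-\prod_{v\in S}T_{vv},\qquad 
\Delta_\beta=\det T_\beta[R_\beta]-\prod_{v\in R_\beta}(T_\beta)_{vv}.$$
The systems blocked by $\beta$ are the unions $\pi\cup\rho$, where $\pi$ is a non-identity permutation of $L_\beta$ and $\rho$ is a non-identity permutation of $R_\beta$ using only pairs permitted by $\beta$. The terms of these $\pi$ sum to $\Delta(L_\beta)$, and the terms of these $\rho$ sum to $\Delta_\beta$. At least one such $\rho$ exists, because $\beta$ blocks the stable system it came from.

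By Lemma \ref{lem:chain}, the members of $\mathcal B$ which block a given system form a chain under $<$. We call the least of them its {\bf first} barrier. By the same lemma, a barrier $\alpha$ with $L_\alpha\subsetneq L_\beta$ blocks $\pi\cup\rho$ if and only if
\begin{itemize}
\item $\alpha<\beta$,
\item $(u,\pi(u))$ is permitted by $\alpha$ for all $u\in L_\beta\setminus L_\alpha$, and
\item $\pi$ moves some vertex of $L_\alpha$.
\end{itemize}
These conditions do not involve $\rho$. So whether $\beta$ is the first barrier of $\pi\cup\rho$ depends only on $\pi$. Let $I_\beta$ be the sum of the terms of those $\pi$ for which it is.

Fix $\rho$ and sort the permutations $\pi$ by the first barrier of $\pi\cup\rho$. Those with first barrier $\alpha<\beta$ are exactly the unions of a permutation counted in $I_\alpha$ and a permutation of $L_\beta\setminus L_\alpha$ using only pairs permitted by $\alpha$. Hence
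\begin{equation}\label{eq:rec}
I_\beta=\Delta(L_\beta)-\sum_{\alpha\in\mathcal B,\ \alpha<\beta}I_\alpha\,\det T_\alpha[L_\beta\setminus L_\alpha].
\end{equation}
The terms of the systems with first barrier $\beta$ sum to $I_\beta\Delta_\beta$. Therefore
\begin{equation}\label{eq:I}
I=\Delta(V)-\sum_{\beta\in\mathcal B}I_\beta\Delta_\beta
\end{equation}
is the sum of the terms of the systems blocked by no member of $\mathcal B$. Different systems have different monomials in the $\xi_{uv}$. So the coefficient $f_k$ of $t^k$ in $I$ is a non-zero polynomial exactly when there is an unblocked system of cost $k$.

The relation $<$ can be tested directly. Thus (\ref{eq:rec}) and (\ref{eq:I}) evaluate $I$ at an integer point by $O((|\mathcal B|+1)^2)$ determinant computations. The numbers involved have polynomial size, since each $I_\beta$ is a sum of at most $n!$ terms. As $I$ has degree at most $nM$ in $t$, interpolation in $t$ evaluates all the $f_k$.

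Choose the $\xi_{uv}$ at random from $\{1,\ldots,N\}$. If all $f_k$ vanish, return nothing. Otherwise let $k$ be least such that $f_k$ does not vanish. By Theorem \ref{thm:SZ}, if an unblocked system exists, then with probability at least $1-n/N$ we obtain the minimum cost in this way.

For every $u$, each monomial of $f_k$ contains exactly one of the variables $\xi_{uv}$. So there is a vertex $v$ such that $f_k$ remains non-zero when all $\xi_{uv'}$ with $v'\neq v$ are changed to $0$. We find $v$ by trying all vertices, and we do this for each $u$ in turn. The variables that remain describe an unblocked system of cost $k$.\qed

\section{The algorithm}\label{sec:alg}

A {\bf table} is a set of stable systems with distinct keys. A stable system {\bf improves} a table if its key does not occur in the table, or occurs there with a larger value.

\begin{lemma}\label{lem:round}
Let $F_0$ be a system which is not blocked by the barrier of any member of a given table. In polynomial time we can find either a solution of cost at most that of $F_0$, or a stable system which improves the table.
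\end{lemma}
\pf Apply Lemma \ref{lem:first} in $D_{F_0}$. This gives a rooted system $F$ of no larger cost whose G-cycles other than the root belong to $F_0$. Now repeat the following steps.
\begin{enumerate}
\item If $F$ is a solution, return it.
\item If $F$ is not stable, replace it by an extension, using Lemma \ref{lem:stable}.
\item If $F$ is stable and improves the table, return it.
\item If $F$ is stable and the table contains a system $F'$ with the same key and $\mu(F')\leq\mu(F)$, replace $F$ by the system given by Lemma \ref{lem:exchange}.
\end{enumerate}
The cost never increases, and the G-cycles other than the root always belong to $F_0$. Each replacement either lowers the number of G-cycles, or keeps it and enlarges the root. So there are $O(n^2)$ replacements.

It remains to show that $F$ and $F'$ have different barriers in Step 4. We do this by showing that whenever $F$ is stable, its barrier blocks $F_0$.

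Let $K$ be the set of vertices that have been on the root so far. Then $K\cap Z=\emptyset$, the set $K$ contains a G-cycle of $F_0$, and every vertex covered by $F_0$ lies in $K\cup Z$. If $K\cap R=\emptyset$, then $F_0$ and $F$ agree on $R$. As the barrier blocks $F$, it then blocks $F_0$ too.

So suppose that $d\in K\cap R$. Then $d$ is missed by $F$, and we are in Problem \ref{prob:C}. Consecutive roots share a vertex, so $D[K]$ is strongly connected. Hence $W$ can be reached from $d$ through missed vertices, and $d\in X$ by (S3). Let $u\in R$ be an in-neighbour of $d$. Then $u\notin X$, so by (S3) it is not missed. Thus $u\in Z$ is the start of a link, and $u^+\in X$. In particular $u^+\sim d$.

Consider the last system in which $d$ was on the root. Extensions keep all vertices of the root, so this system was replaced in Step 4 and was therefore stable. The arc $ud$ was one of its links, and $u$ had the same successor as it has now. So $u^+$ lies in the partite set of the predecessor of $d$ on that root. This gives $u^+\not\sim d$, a contradiction.\qed

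\noindent{\bf Proof of Theorem \ref{thm:main}:} Start with the empty table. In each round apply Lemma \ref{lem:det}, with fresh random choices, to the barriers of the members of the table. If nothing is returned, report that there is no solution. Otherwise apply Lemma \ref{lem:round} to the system $F_0$ that was returned. If this gives a solution, output it. If it gives a stable system, put that system in the table, remove any earlier member with the same key, and begin a new round.

There are $O(n^9)$ keys, and each of them is updated at most $2nM+1$ times. So the number of rounds is bounded by some $r=O(n^{10}M)$. Take $N\geq nr/\varepsilon$. With probability at least $1-\varepsilon$, every round in which an unblocked system exists finds one of minimum cost. Assume that this happens. No solution is ever blocked. So if a solution exists, then every round finds a system $F_0$, and its cost is at most the optimum. By Lemma \ref{lem:round} the solution we output is optimal.\qed

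Lemma \ref{lem:round} also gives a structural statement, in which the number of barriers does not depend on the weights.

\begin{corollary}
Every instance of Problem \ref{prob:G} or \ref{prob:C} has a set $\mathcal B$ of $O(n^9)$ barriers such that, for every $k$, there is a solution of cost at most $k$ if and only if some system of cost at most $k$ is blocked by no member of $\mathcal B$.
\end{corollary}
\pf For each key that occurs, choose a stable system of least value with that key. The resulting table cannot be improved. Let $\mathcal B$ be its set of barriers and apply Lemma \ref{lem:round}.\qed

\section{Consequences for $\{0,1\}$-TSP and longest cycles}\label{sec:tsp}

Taking $M=1$ in Theorem \ref{thm:main} gives the following.

\begin{corollary}
Each of the following can be found in randomized polynomial time.
\begin{itemize}
\item A longest spanning G-cycle in a \smd{}.
\item A minimum cost Hamiltonian cycle in a $\{0,1\}$-weighted semicomplete digraph in which the arcs of weight 1 form vertex-disjoint complete subdigraphs.
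\item A longest cycle in a \smd{}, and more generally a cycle containing as many vertices as possible from a given set.
\end{itemize}
\end{corollary}

The algorithm only outputs feasible solutions, so the corresponding decision problems belong to RP. In particular, none of them is NP-complete unless ${\rm NP}={\rm RP}$. Problems 8.3 and 8.4 of \cite{BWY} ask for the complexity of finding a spanning G-cycle of length at least $n-k$, with $k$ as part of the input and with $k$ as a parameter. For randomized algorithms both are now answered, with a polynomial running time that does not depend on $k$.

Two questions remain. For the first it would be enough to derandomize Lemma \ref{lem:det}, since all other steps are deterministic.

\begin{problem}
Do Problems \ref{prob:G} and \ref{prob:C} have deterministic polynomial algorithms when $M=1$?
\end{problem}

\begin{problem}
Can Problems \ref{prob:G} and \ref{prob:C} be solved in time polynomial in $n$ and $\log M$?
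\end{problem}

\end{document}
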